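\documentclass{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{tate}{Tate's theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\kbar}{{\bar k}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ob}{ob}

\title{Abelian birational sections without global duality}
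\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G32; Secondary 14C25, 14G25, 12G05}

\begin{document}

\begin{abstract}
Esnault and Wittenberg proved that a smooth proper curve over a number field,
whose Jacobian has finite Tate--Shafarevich group, carries a divisor of
degree~$1$ exactly when it admits an abelian birational section. We give a
short proof whose only arithmetic input is Tate's local duality for abelian
varieties. We also show, using Maschke's theorem and Hilbert's Theorem~90, that
over any field of characteristic~$0$ a smooth variety admits an abelian
birational section exactly when its elementary obstruction vanishes. This
argument recovers both of their criteria in arbitrary dimension, and removes
all arithmetic hypotheses from the second.
\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's section conjecture~\cite{gtof} proposes to read off the rational
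points of a proper hyperbolic curve over a number field from the splittings of
its fundamental exact sequence. In the birational form of the conjecture,
studied by Koenigsmann~\cite{koenigsmann}, the fundamental group gives way to
the absolute Galois group of the function field. Esnault and
Wittenberg~\cite{ew} determined what is left of this picture after
abelianisation. Given a smooth geometrically irreducible variety~$X$ over a
field~$k$ of characteristic~$0$, with absolute Galois group
$G_k=\Gal(\kbar/k)$, they considered the exact sequence
\begin{equation}
\label{seq}
1 \longrightarrow \Gal\big(\kbar(X)^{\mathrm{ab}}/\kbar(X)\big)
\longrightarrow \Gal\big(\kbar(X)^{\mathrm{ab}}/k(X)\big)
\longrightarrow G_k \longrightarrow 1
\end{equation}
and called its continuous splittings \emph{abelian birational sections}. Their
main theorem \cite[Th.~2.1]{ew} concerns a proper curve over a number field
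whose Jacobian~$J$ has finite Tate--Shafarevich group~$\Sha(J)$. It states that
such a curve has an abelian birational section precisely when it has a divisor
of degree~$1$.

This note gives a simpler proof of that theorem, and of its two companions in
arbitrary dimension \cite[Th.~3.2 and Th.~3.9]{ew}. No result of~\cite{ew} is
assumed.

Curves are treated in~\S\ref{seccurves} (Theorem~\ref{thmcurves}). The original
proof passes through the Brauer--Manin obstruction. It compares the Brauer
groups of~$X$ over henselisations and completions, obtains local divisors from
Lichtenbaum--Tate duality and a theorem of Witt, applies the global reciprocity
law, and ends with Saito's local-global theorem~\cite{saito}, which rests on
global duality. We work in $H^1(k,J)$ instead. A section determines a divisible
subgroup of $H^1(k,J)$ containing the class of $\Pic^1_{X/k}$. By Hilbert's
Theorem~90, the elements of this subgroup lift to extensions of~$J$ by~$\Gm$,
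and by Tate's local duality this forces them to be locally trivial. The subgroup
is then finite and divisible, hence zero. Neither the Brauer group of~$X$ nor
global class field theory appears, and the one duality theorem that we keep
already underlies Lichtenbaum--Tate duality~\cite{lichtenbaum}.

Several ingredients have precedents. The module $M(S)$ used below is, for
$S=\Gm$, the module of radicals introduced in~\cite{ew}. Harari and Szamuely
\cite[Th.~1.2]{hasza} related sections of the abelianised fundamental group to
the divisibility of $\Pic^1_{X/k}$ in $H^1(k,J)$, and pointed out
\cite[\S4]{hasza} the difficulty of passing from there to divisibility
in~$\Sha(J)$. For sections of the full Galois group, finiteness of~$\Sha(J)$ is
exploited in a similar spirit in \cite[Rem.~2.3~(i)]{ew}, by means of the Tate
module of $\Br(X)$. Our local step is closest to the work of
Sa\"idi~\cite{saidi} for curves and of Choi~\cite{choi} in any dimension. Over a
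$p$-adic field, Choi shows that a geometrically abelian section over a small
enough open subset determines a rational point of the Albanese torsor, and he
reproves the $p$-adic case of the results of~\cite{ew} in a stronger form. He
does so by identifying pullbacks of Chern classes with the pairing of local
duality. We need no such comparison, because Tate's pairing is by definition
the obstruction to lifting a class to an extension by~$\Gm$.

In~\S\ref{secob} we turn to the elementary obstruction $\ob(X)$ of
Colliot-Th\'el\`ene and Sansuc~\cite{ctsan}, an element of
$\Ext^1_{G_k}(\kbar(X)^\star/\kbar^\star,\kbar^\star)$. By
\cite[Th.~3.2]{ew}, the sequence~\eqref{seq} splits exactly when $\ob(X)$ lies
in the maximal divisible subgroup of this group. By \cite[Th.~3.9]{ew}, for
proper~$X$ this amounts to $\ob(X)=0$ if~$k$ is real closed or $p$-adic, or
if~$k$ is a number field and the Picard variety of~$X$ has finite
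Tate--Shafarevich group. The proof of the second statement draws on
\cite{boctsk}, on~\cite{w} and on the local-global principle
of~\cite{haszlocglob}, and the question of what happens over other fields is
left open. We show that the divisible subgroup is always zero and that
\eqref{seq} splits exactly when $\ob(X)=0$ (Theorem~\ref{thmob}). Both
statements follow, and the question is settled in characteristic~$0$. The
reason is that principal divisors form a direct summand of the Galois module of
all divisors once one tensors with~$\Q$.

\section{Divisors of degree one on curves over number fields}
\label{seccurves}

Let~$X$ be a smooth geometrically irreducible variety over a field~$k$ of
characteristic~$0$. We write $K=\kbar(X)$ and $P=K^\star/\kbar^\star$, fix an
algebraic closure~$\Kbar$ of~$K$, and let $\Kab\subset\Kbar$ be the maximal
abelian extension of~$K$. A splitting of~\eqref{seq} is the same thing as a
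continuous action of~$G_k$ on the discrete field~$\Kab$ extending the natural
action on~$K$.

\begin{thm}[Esnault--Wittenberg]
\label{thmcurves}
Suppose that~$k$ is a number field, that~$X$ is a smooth proper geometrically
connected curve with Jacobian~$J$, and that $\Sha(J)$ is finite. Then~$X$ has a
divisor of degree~$1$ if and only if~\eqref{seq} splits.
\end{thm}

We first state the duality theorem to be used. Let~$A$ be an abelian variety
over a field~$F$ of characteristic~$0$, with dual~$A^\vee$. The Barsotti--Weil
formula attaches to each $b\in A^\vee(F)$, compatibly with extension of
scalars, an extension of commutative algebraic groups over~$F$
\[
1\longrightarrow \Gm\longrightarrow S_b\longrightarrow A\longrightarrow 0.
\]
Let $\partial_b\colon H^1(F,A)\to \Br(F)$ be its connecting homomorphism.

\begin{tate}[{\cite[Ch.~I, Th.~3.2 and Cor.~3.4]{milne}}]
Let~$F$ be a finite extension of~$\Q_p$ and let $\xi\in H^1(F,A)$. Then
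$b\mapsto\partial_b(\xi)$ is a continuous homomorphism
$A^\vee(F)\to\Br(F)=\Q/\Z$, and it is zero only if $\xi=0$.
\end{tate}

We also need a little Kummer theory, valid for any~$k$ and~$X$ as at the start
of this section. For a semi-abelian variety~$S$ over a field~$F$ with
$k\subset F\subset\kbar$, put
\[
M(S)=\{x\in S(\Kbar)\,;\, nx\in S(K)\text{ for some }n\geq1\},
\qquad V(S)=M(S)/S(\kbar).
\]

\begin{lem}
\label{lemkummer}
The group $M(S)$ is contained in $S(\Kab)$, and $V(S)$ is a $\Q$-vector space
spanned by its subgroup $S(K)/S(\kbar)$.
\end{lem}

\begin{proof}
Multiplication by~$n$ on~$S$ is finite and surjective. Surjectivity shows that
$S(\Kbar)$ is divisible, hence so is $M(S)$. Finiteness shows that
$nx\in S(\kbar)$ implies $x\in S(\kbar)$, so $V(S)$ is torsion-free. Thus
$V(S)$ is a $\Q$-vector space, and by definition each of its elements has a
positive multiple in $S(K)/S(\kbar)$. Finally, if $nx\in S(K)$, the cocycle
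$\tau\mapsto\tau x-x$ on $\Gal(\Kbar/K)$ takes values in $S[n](\kbar)$, on
which this group acts trivially. It is therefore a homomorphism to an abelian
group, so that $x\in S(\Kab)$.
\end{proof}

Consequently, a splitting of~\eqref{seq} turns
\begin{equation}
\label{seqM}
0\longrightarrow S(\kbar)\longrightarrow M(S)\longrightarrow V(S)
\longrightarrow 0
\end{equation}
into an exact sequence of discrete $G_F$-modules, functorial in~$S$. We denote
its connecting homomorphism by $\delta\colon V(S)^{G_F}\to H^1(F,S)$.

\begin{proof}[Proof of Theorem~\ref{thmcurves}]
Fix a splitting of~\eqref{seq} and set
\[
D=\delta\big(V(J)^{G_k}\big)\subset H^1(k,J).
\]
Being a quotient of a $\Q$-vector space, the group~$D$ is divisible.

\begin{lem}
\label{lemsha}
The group~$D$ is contained in $\Sha(J)$.
\end{lem}

\begin{proof}
Let~$v$ be a place of~$k$. If~$v$ is archimedean, then $H^1(k_v,J)$ is killed
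by~$2$, so the divisible group~$D$ maps to zero in it. Assume~$v$ finite. Embed
$\kbar$ in an algebraic closure of~$k_v$ and put $F=\kbar\cap k_v$. Let
$x\in V(J)^{G_k}$, and let~$\xi$ be the image of~$\delta(x)$ in $H^1(k_v,J)$.

Take $b\in J^\vee(F)$. The map $S_b(K)\to J(K)$ is onto, since
$H^1(K,\Gm)=0$. By Lemma~\ref{lemkummer}, so is the $\Q$-linear map
$V(S_b)\to V(J)$. Lift~$x$ to $V(S_b)$ and average the lift over its
$G_F$-orbit, which is finite. This gives a lift $x'\in V(S_b)^{G_F}$. By
functoriality of~\eqref{seqM}, the class $\delta(x')\in H^1(F,S_b)$ lifts the
restriction of~$\delta(x)$ to~$F$. Hence~$\xi$ lifts to $H^1(k_v,S_b)$, and
$\partial_b(\xi)=0$.

Now $J^\vee(F)$ is dense in $J^\vee(k_v)$. Indeed, $J^\vee$ is covered by open
subsets~$U$ with \'etale $k$-morphisms to~$\mathbf A^g_k$. The maps
$U(k_v)\to k_v^g$ are open, so the preimage of~$k^g$ is dense in $U(k_v)$, and
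it consists of points algebraic over~$k$. Tate's theorem therefore gives
$\xi=0$.
\end{proof}

As $\Sha(J)$ is finite and~$D$ is divisible, we obtain $D=0$.

Consider the $J$-torsor $Y=\Pic^1_{X/k}$. Let $\eta\in Y(k(X))$ be the point
defined by the canonical morphism $X\to Y$. Choose $y\in Y(\kbar)$ and put
$x=y-\eta\in J(K)$. For $\sigma\in G_k$ we have
\[
\sigma x-x=\sigma y-y\in J(\kbar).
\]
So the image of~$x$ in $V(J)$ is invariant, and~$\delta$ sends it to the class
of~$Y$. Since $D=0$, the torsor~$Y$ is trivial. In other words,
$\Pic(X_\kbar)$ contains a $G_k$-invariant class of degree~$1$.

In view of the exact sequence $0\to P\to\Div(X_\kbar)\to\Pic(X_\kbar)\to0$,
this class comes from a divisor on~$X$ provided that $H^1(k,P)=0$. Hilbert's
Theorem~90 for $K/k(X)$ gives $H^1(k,K^\star)=0$, so the connecting map
$H^1(k,P)\to H^2(k,\kbar^\star)$ is injective. But the sequence
$1\to\kbar^\star\to K^\star\to P\to1$ is contained in the sequence~\eqref{seqM}
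for $S=\Gm$, so this map factors through $H^1(k,V(\Gm))$. The latter group is
zero, since $V(\Gm)$ is a $\Q$-vector space. Thus $H^1(k,P)=0$, and~$X$ has a
divisor of degree~$1$.

The converse is standard and goes back to Deligne's tangential base points
\cite[\S15]{deligne}; we recall the argument. Let $k'\subset\kbar$ be the
residue field of a closed point of~$X$. Expansion at this point embeds $k'(X)$
in $k'((t))$. By Puiseux's theorem, the union~$\Omega$ of the fields
$k''((t^{1/n}))$, for $n\geq1$ and $k''\subset\kbar$ finite over~$k'$, is
algebraically closed. The action of~$G_{k'}$ on~$\Omega$ through the
coefficients extends its action on~$K$, and so preserves the maximal abelian
extension of~$K$ in~$\Omega$. Hence~\eqref{seq} splits over~$G_{k'}$. By
corestriction, $[k':k]$ kills the class of~\eqref{seq} in the continuous
cohomology group $H^2(G_k,\Gal(\Kab/K))$. If~$X$ has a divisor of degree~$1$,
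these degrees have no common factor and the class is zero.
\end{proof}

\begin{rmks}
(i) Finiteness of $\Sha(J)$ served only to exclude nonzero divisible subgroups.

(ii) Up to the triviality of~$Y$, we used neither that~$X$ is a curve nor
that~$J$ is its Jacobian. The argument thus shows the following. If a
variety~$X$ over a number field has an abelian birational section, and~$Y$ is a
torsor under an abelian variety~$A$ with $Y(k(X))\neq\varnothing$, then the
class of~$Y$ lies in the maximal divisible subgroup of~$\Sha(A)$.
\end{rmks}

\section{Sections, permutation modules and the elementary obstruction}
\label{secob}

We return to an arbitrary field~$k$ of characteristic~$0$, with $K=\kbar(X)$
and $P=K^\star/\kbar^\star$ as before. All $\Ext$ groups are taken in the
category of discrete $G_k$-modules. The elementary obstruction
$\ob(X)\in\Ext^1_{G_k}(P,\kbar^\star)$ is the class of
\begin{equation}
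\label{seqob}
1\longrightarrow\kbar^\star\longrightarrow K^\star\longrightarrow P
\longrightarrow1.
\end{equation}

\begin{thm}
\label{thmob}
For every smooth geometrically irreducible variety~$X$ over a field~$k$ of
characteristic~$0$, the following hold.
\begin{enumerate}
\item[(i)] The sequence~\eqref{seq} splits if and only if $\ob(X)=0$.
\item[(ii)] The group $\Ext^1_{G_k}(P,\kbar^\star)$ has no nonzero divisible
subgroup.
\end{enumerate}
\end{thm}

Assertion~(i) contains \cite[Th.~3.9]{ew}, and (i) and~(ii) together give
\cite[Th.~3.2]{ew}. Both assertions rest on the next lemma. Its proof combines
Maschke's theorem with the vanishing of $\Ext^1_{G_k}(-,\kbar^\star)$ on
permutation modules, a familiar tool since~\cite{ctsan}.

\begin{lem}
\label{lemmaschke}
The pullback map
$\Ext^1_{G_k}(P\otimes\Q,\kbar^\star)\to\Ext^1_{G_k}(P,\kbar^\star)$ is zero.
\end{lem}

\begin{proof}
Choose a normal projective variety~$X'$ birational to~$X$, and let~$W$ be the
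group of Weil divisors on the normal variety~$X'_\kbar$. Taking divisors of
functions embeds~$P$ in~$W$. As~$G_k$ permutes the prime divisors, we have
$W=\bigoplus_i\Z[G_k/H_i]$ for some open subgroups~$H_i$. By Shapiro's lemma
and Hilbert's Theorem~90,
\[
\Ext^1_{G_k}(W,\kbar^\star)=\prod_iH^1(H_i,\kbar^\star)=0.
\]
Each $\Q[G_k/H_i]$ is a representation of a finite quotient of~$G_k$, hence is
semisimple by Maschke's theorem. Their direct sum $W\otimes\Q$ is then
semisimple too, so there is an equivariant projection of $W\otimes\Q$ onto its
submodule $P\otimes\Q$. The natural map $P\to P\otimes\Q$ therefore factors as
\[
P\longrightarrow W\longrightarrow W\otimes\Q\longrightarrow P\otimes\Q,
\]
and the pullback map factors through $\Ext^1_{G_k}(W,\kbar^\star)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmob}]
Put $M=M(\Gm)$. By Lemma~\ref{lemkummer} we have $V(\Gm)=P\otimes\Q$.
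If~\eqref{seq} splits, then~\eqref{seqM} makes~$M$ an extension of the
$G_k$-module $P\otimes\Q$ by~$\kbar^\star$, whose pullback to~$P$
is~\eqref{seqob}. Lemma~\ref{lemmaschke} gives $\ob(X)=0$.

Conversely, suppose that $\ob(X)=0$, and let $r\colon K^\star\to\kbar^\star$ be
an equivariant retraction. Let~$\Sigma$ be the set of group homomorphisms
$\rho\colon M\to\kbar^\star$ extending~$r$. Since $\kbar^\star$ is divisible,
$\Sigma$ is nonempty, and it is a torsor under $\Hom(M/K^\star,\kbar^\star)$.
Since~$r$ is equivariant, the group $\Gamma=\Gal(\Kab/k(X))$ acts on~$\Sigma$
by $\gamma\cdot\rho=\gamma\circ\rho\circ\gamma^{-1}$. Kummer theory provides an
isomorphism
\[
\Gal(\Kab/K)\xrightarrow{\ \sim\ }\Hom(M/K^\star,\kbar^\star),
\qquad \tau\longmapsto\chi_\tau,\quad\chi_\tau(f)=\tau(f)/f.
\]
As every $\rho\in\Sigma$ is the identity on~$\kbar^\star$, we have
$\tau\cdot\rho=\chi_\tau^{-1}\rho$. So $\Gal(\Kab/K)$ acts simply transitively
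on~$\Sigma$, and the stabiliser $\Gamma_\rho$ of any $\rho\in\Sigma$ maps
bijectively onto~$G_k$. This stabiliser is closed in~$\Gamma$: it is defined by
the equations $\rho(\gamma f)=\gamma\rho(f)$, for $f\in M$, both sides of which
are locally constant in~$\gamma$. By compactness, $\Gamma_\rho\to G_k$ has a
continuous inverse, which splits~\eqref{seq}. This proves~(i).

For~(ii), we check directly that an element~$e_1$ of a divisible subgroup of
$\Ext^1_{G_k}(P,\kbar^\star)$ comes from $P\otimes\Q$ (compare
\cite[Lemma~3.5]{ew}). Choose classes $e_2,e_3,\dots$ with $e_{n-1}=ne_n$, and
extensions~$E_n$ representing the~$e_n$. Multiplication by~$n$ on
$\Ext^1_{G_k}(P,\kbar^\star)$ is pullback along multiplication by~$n$ on~$P$.
Hence there are equivariant maps $E_{n-1}\to E_n$ inducing the identity
on~$\kbar^\star$ and multiplication by~$n$ on~$P$. The direct limit
$\varinjlim E_n$ is an extension of $P\otimes\Q$ by~$\kbar^\star$ whose
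pullback to~$P$ is~$E_1$. Lemma~\ref{lemmaschke} gives $e_1=0$.
\end{proof}

\begin{rmk}
If~$k$ has cohomological dimension at most~$1$, then~$G_k$ is projective
\cite[Ch.~I, \S5.9]{serre}, so~\eqref{seq} splits for every~$X$. Thus
Theorem~\ref{thmob} also recovers, in characteristic~$0$, Wittenberg's theorem
\cite[Th.~3.4.1]{w} that the elementary obstruction always vanishes over such
fields.
\end{rmk}

\end{document}
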